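\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\vX}{\mathbf{X}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mN}{\mathbf{N}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tp}{{}^{\mathrm{T}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[The Lagrange property of the Smallest Vector Algorithm]
{A short proof of the Lagrange property\\ of the Smallest Vector Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J70, 11J13}

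\begin{abstract}
Drouin's Lagrange Loop Theorem characterizes the bases of real cubic fields,
up to a common factor, by a repetition in a two-dimensional continued fraction
algorithm. We derive it from two elementary inequalities for a triangle and a
telescoping sum. The proof also shows that, for a cubic basis, the algorithm
has only finitely many complete quotients and approximates with the Dirichlet
exponent at every step.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The main result in brief}

By Lagrange's theorem, an irrational number is quadratic exactly when two
complete quotients of its continued fraction coincide. C.~Drouin
\cite[Theorem~1]{Drouin} obtained an analogue in dimension two for his
\emph{Smallest Vector Algorithm}. This algorithm, recalled in Subsection~1.3,
turns a triplet $\vX=\vX^{(0)}$ into a sequence of triplets $\vX^{(s)}$ of
positive numbers. The lines $\mathbb{R}\vX^{(s)}$ play the part of the complete
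quotients. A \emph{loop} is a relation $\vX^{(s+p)}=\lambda\vX^{(s)}$ with
$p>0$ and $\lambda$ real.

\begin{theorem}[Lagrange Loop Theorem]\label{th:lagrange}
Let $\vX=\tp(x_0,x_1,x_2)$ have rationally independent coordinates
$0<x_0<x_1<x_2$.

\textbf{First Part.} If the $x_i$ lie in a real cubic field $\Q[\rho]$, then
the set of the lines $\mathbb{R}\vX^{(s)}$, $s\ge0$, is finite. In particular
there is a loop. The factor $\lambda$ of any loop satisfies
$\Q[\lambda]=\Q[\rho]$.

\textbf{Second Part.} Whenever there is a loop, its factor $\lambda$ is an
algebraic integer of degree $3$ and a unit. The loop gives explicitly the
minimal polynomial of $\lambda$, and gives $x_0/x_2$ and $x_1/x_2$ as rational
functions of $\lambda$: see \eqref{eq:U} and \eqref{eq:cramer}.
\end{theorem}

Drouin's theorem asserts the existence of a loop; the finiteness of the whole
set of lines is an addition. The proof below is self-contained and uses only
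linear algebra and plane geometry.

\subsection{The model in dimension one}

For a quadratic number $x$, the inequality $|q_nx-p_n|<1/q_n$ bounds the
integer coefficients of the equations of the complete quotients, so that only
finitely many equations occur \cite[Theorem~177]{HW}. In terms of matrices,
$\tp(x,1)$ is an eigenvector of a non-scalar integer matrix, and this matrix
stays bounded when it is written in the successive bases of convergents. We
shall prove the same fact for $3\times3$ matrices.

\subsection{The algorithm and the intermediate results}

Throughout, $\vX$ has rationally independent coordinates $0<x_0<x_1<x_2$.
Norms are euclidean, and $\bullet$ is the scalar product. Put
$\vn=\vX/\norm{\vX}$. We split each vector as $\vh=\vh'+\vh''$, with $\vh'$ in
the plane $\mathbb{P}=\vX^{\perp}$ and $\vh''=(\vh\bullet\vn)\,\vn$.

\begin{definition}[Smallest Vector Algorithm \cite{Drouin}]
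The state at step $s$ is a basis $(\vg_0,\vg_1,\vg_2)$ of $\mathbb{Z}^3$, with
matrix $\mG^{(s)}$, whose \emph{cofactors} $\vg_i\bullet\vX$ are positive and
in increasing order. We start from $\mG^{(0)}=\mI$. To make a step, choose
$i<j$ such that $\norm{\vg_j'-\vg_i'}$ is least, replace $\vg_j$ by
$\vg_j-\vg_i$, and sort the basis again by increasing cofactors. The vector of
the cofactors is $\vX^{(s)}=\tp\mG^{(s)}\vX$.
\end{definition}

By rational independence the three cofactors are distinct, so they remain
positive and the algorithm never stops. Ties in the choice of $(i,j)$ may be
broken in any way.

\begin{notation}
Let $(\vb_0,\vb_1,\vb_2)$ be the dual basis: $\vg_i\bullet\vb_j=\delta_{ij}$.
Its matrix is $\mB^{(s)}=(\tp\mG^{(s)})^{-1}$. Put
\[
a_i=\vb_i\bullet\vn,\qquad m=\min_i a_i,\qquad A=a_0+a_1+a_2,\qquad
R=\max_i\norm{\vg_i'}.
\]
We shall see in Lemma~\ref{le:basic} that the $a_i$ are positive and that $A$
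is twice the area of the triangle $T=\vg_0'\vg_1'\vg_2'$. We write $m_s$,
$A_s$, $R_s$ when the step matters. The notation $u\ll v$ means $u\le Cv$,
where $C>0$ depends only on $\vX$.
\end{notation}

We say that $\vX$ is \emph{badly approximable} if
\begin{equation}\label{eq:bad}
\norm{\vh}\,\norm{\vh'}^2\gg1
\qquad\text{for all }\vh\in\mathbb{Z}^3\setminus\{\mathbf{0}\}.
\end{equation}

\begin{theorem}[Dirichlet Properties at Every Step]\label{th:dirichlet}
If $\vX$ is badly approximable, then $R_s\to\infty$, and at every step, for
$i=0,1,2$,
\[
\norm{\vg_i}\ll R,\qquad \norm{\vg_i''}\ll R^{-2},\qquad
\norm{\vb_i}\ll R^{2},\qquad \norm{\vb_i'}\ll R^{-1}.
\]
\end{theorem}

\begin{theorem}[Geometrical Inequalities]\label{th:geometry}
For every $\vX$ and at every step,
\[
\textbf{a)}\quad R_{s+1}^2\le R_s^2+\frac{A_s^2}{R_s^2},
\qquad\qquad
\textbf{b)}\quad \norm{\vb_j'}\le 8\,\frac{a_j}{m}\,\frac{R}{A}
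\quad(j=0,1,2).
\]
\end{theorem}

The point is that the same quantity $A/R$ occurs in both inequalities. By a),
a step adds at most $(A/R)^2$ to $R^2$. By b) and \eqref{eq:bad}, it adds at
least a fixed multiple of $(A/R)^2$ to $A$. Hence the area keeps pace with
$R^2$, and the triangle cannot flatten.

\subsection{A numerical example}

Take the first example of \cite{Drouin}: $\vX=\tp(1,\rho,\rho^2)$, where
$\rho=2\cos(\pi/7)$ and $\rho^3=\rho^2+2\rho-1$. The first four steps use the
pairs $(i,j)=(0,2)$, $(0,1)$, $(0,2)$, $(1,2)$. They give
\[
\vX^{(1)}=\tp(1,\ \rho,\ \rho^2-1),\qquad
\vX^{(4)}=\tp(\rho^2-\rho-1,\ \rho-1,\ 1)=\lambda\vX^{(1)},
\]
where $\lambda=\rho^2-\rho-1=0.445\ldots$ is a root of $t^3-t^2-2t+1$.

\subsection{Plan of the paper}

The theorems are proved in the order of their statement, each from the next
one. Section~2 deduces Theorem~\ref{th:lagrange} from
Theorem~\ref{th:dirichlet}. Section~3 deduces Theorem~\ref{th:dirichlet} from
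Theorem~\ref{th:geometry}, which is proved in Section~4. Section~5 discusses
earlier work and says what is borrowed from it.

\section{From the Dirichlet Properties to the Lagrange Theorem}

\subsection{Two algebraic lemmas}

\begin{lemma}[Loop Lemma]\label{le:loop}
The Second Part of Theorem~\ref{th:lagrange} holds.
\end{lemma}

\begin{proof}
Suppose that $\vX^{(s+p)}=\lambda\vX^{(s)}$ with $p>0$. The cofactors are
positive and each step lowers their sum, so $0<\lambda<1$. Put
\begin{equation}\label{eq:U}
\mU=(u_{ij})=\mB^{(s)}\,\tp\mG^{(s+p)}\in\mathrm{GL}_3(\mathbb{Z}),
\qquad F(t)=\det(t\mI-\mU).
\end{equation}
Then $\mU\vX=\lambda\vX$, so $F(\lambda)=0$. The polynomial $F$ is monic, with
integer coefficients and constant term $\pm1$. Thus $\lambda$ is an algebraic
integer and a unit, and it is irrational since $\lambda\ne\pm1$.

The relation $\mU\vX=\lambda\vX$ also makes $\Q x_0+\Q x_1+\Q x_2$ a vector
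space over the field $\Q[\lambda]$. Its dimension over $\Q$ is $3$, so the
degree of $\lambda$ divides $3$. This degree is therefore $3$, and $F$ is the
minimal polynomial.

In particular $D=(\lambda-u_{00})(\lambda-u_{11})-u_{01}u_{10}$ is not zero.
The first two rows of $\mU\vX=\lambda\vX$ then give
\begin{equation}\label{eq:cramer}
\frac{x_0}{x_2}=\frac{u_{02}(\lambda-u_{11})+u_{01}u_{12}}{D},\qquad
\frac{x_1}{x_2}=\frac{u_{12}(\lambda-u_{00})+u_{10}u_{02}}{D},
\end{equation}
by Cramer's rule.
\end{proof}

For the rest of this section, $(x_0,x_1,x_2)$ is a basis of a real cubic field
$\Q[\rho]$. Expressing the $\rho x_i$ in this basis and clearing denominators,
we obtain an integer matrix $\mM$ and a positive integer multiple $\theta$ of
$\rho$ such that $\mM\vX=\theta\vX$. Since $\theta$ has degree $3$, the
characteristic polynomial of $\mM$ is irreducible over $\Q$, and its roots are
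simple. Put $\mN=\mM-\theta\mI$. As $\mN\vX=\mathbf{0}$, we have
\begin{equation}\label{eq:N}
\mN\vh=\mN\vh'\qquad\text{for all }\vh\in\mathbb{R}^3.
\end{equation}

\begin{lemma}[Liouville Inequality]\label{le:liouville}
Such a cubic vector $\vX$ is badly approximable.
\end{lemma}

\begin{proof}
Let $\vh\in\mathbb{Z}^3\setminus\{\mathbf{0}\}$. A nonzero rational polynomial
$f$ of degree at most $2$ vanishes at no eigenvalue of $\mM$, so
$f(\mM)\vh\ne\mathbf{0}$. The integer vectors $\vh$, $\mM\vh$, $\mM^2\vh$ are
therefore independent. By column operations and \eqref{eq:N},
\[
1\le|\det(\vh,\mM\vh,\mM^2\vh)|=|\det(\vh,\mN\vh',\mN^2\vh')|
\le\norm{\mN}^3\,\norm{\vh}\,\norm{\vh'}^2,
\]
where $\norm{\mN}$ is the operator norm.
\end{proof}

\subsection{Demonstration of the First Part}

The integer matrix $\mM^{(s)}=\tp\mG^{(s)}\,\mM\,\mB^{(s)}$ is conjugate to
$\mM$ and satisfies $\mM^{(s)}\vX^{(s)}=\theta\vX^{(s)}$. By \eqref{eq:N}, its
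entries are
\[
\vg_i\bullet\mM\vb_j=\theta\,\delta_{ij}+\vg_i\bullet\mN\vb_j'.
\]
Lemma~\ref{le:liouville} and Theorem~\ref{th:dirichlet} give
$\norm{\vg_i}\,\norm{\vb_j'}\ll1$. So these entries are bounded, and there are
only finitely many matrices $\mM^{(s)}$. Since $\theta$ is a simple
eigenvalue, $\mM^{(s)}$ determines the line $\mathbb{R}\vX^{(s)}$. Hence there
are finitely many such lines, and a repeated line is a loop.

The factor $\lambda$ of a loop is a quotient of two cofactors, so it lies in
$\Q[\rho]$. It has degree $3$ by Lemma~\ref{le:loop}, so
$\Q[\lambda]=\Q[\rho]$. \qed

\section{From the Geometrical Inequalities to the Dirichlet Properties}

\subsection{A basic lemma}

\begin{lemma}[Dual Basis Lemma]\label{le:basic}
For every $\vX$ and at every step:

\textbf{a)} $1\le\norm{\vb_i}\ll a_i$, \ $A_{s+1}\ge A_s+m_s$, \ and $A_s\ge1$;

\textbf{b)} $0<\vg_i\bullet\vn\le 1/m$;

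\textbf{c)} $A$ is twice the area of $T$, and $A\le4R^2$.
\end{lemma}

\begin{proof}
a) When $\vg_j$ is replaced by $\vg_j-\vg_i$, the only change in the dual
basis is that $\vb_i$ becomes $\vb_i+\vb_j$. So $A$ increases by $a_j$, and
the dual vectors always have non-negative integer coordinates. The latter fact
gives $a_i\ge(x_0/\norm{\vX})\norm{\vb_i}>0$. Finally
$A_s\ge A_0=(x_0+x_1+x_2)/\norm{\vX}\ge1$.

b) From $\vn=\sum_i(\vg_i\bullet\vn)\,\vb_i$ we get
$1=\sum_i(\vg_i\bullet\vn)\,a_i$, and all the factors in this sum are
positive.

c) Since $\det\mG^{(s)}=\pm1$,
\[
(\vg_1-\vg_0)\wedge(\vg_2-\vg_0)
=\vg_1\wedge\vg_2+\vg_2\wedge\vg_0+\vg_0\wedge\vg_1
=\pm(\vb_0+\vb_1+\vb_2).
\]
The scalar product with $\vn$ gives
$A=|\det(\vg_1'-\vg_0',\vg_2'-\vg_0',\vn)|$, which is twice the area of $T$.
It is at most $4R^2$, because the sides of $T$ have length at most $2R$.
\end{proof}

\subsection{Demonstration of Theorem~\ref{th:dirichlet}}

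At a given step, choose $j$ with $a_j=m$. By \eqref{eq:bad},
Lemma~\ref{le:basic}\,a) and Theorem~\ref{th:geometry}\,b),
\[
1\ll\norm{\vb_j}\,\norm{\vb_j'}^2\ll m\,\frac{R^2}{A^2}.
\]
So there is a constant $C>0$ such that
\begin{equation}\label{eq:m}
\frac{A_s^2}{R_s^2}\le C\,m_s\qquad\text{for all }s.
\end{equation}
Theorem~\ref{th:geometry}\,a) and Lemma~\ref{le:basic}\,a) now give
\begin{equation}\label{eq:telescope}
R_{s+1}^2-R_s^2\ \le\ \frac{A_s^2}{R_s^2}\ \le\ C\,m_s\ \le\ C\,(A_{s+1}-A_s).
\end{equation}
Summing, and using $R_0\le1\le A_s$, we obtain $R_s^2\le(1+C)A_s$. Put back
into \eqref{eq:m}, this yields $m\gg R^2$ at every step.

The four estimates follow. By Theorem~\ref{th:geometry}\,b) with $a_i\le A$,
and by Lemma~\ref{le:basic},
\[
\norm{\vb_i'}\le\frac{8R}{m}\ll R^{-1},\qquad
\norm{\vg_i''}\le\frac1m\ll R^{-2},\qquad
\norm{\vb_i}\ll A\le4R^2 .
\]
Since $4R^2\ge A\ge1$, we also have $\norm{\vg_i}\le R+\norm{\vg_i''}\ll R$.
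Lastly $A_{s+1}-A_s\ge m_s\gg1$, so $A_s$ and $R_s$ tend to infinity. \qed

\section{Demonstration of the Geometrical Inequalities}

Of the preceding results, this section uses only Lemma~\ref{le:basic}.

\subsection{Inequality a): the shortest side}

Let $d$ and $\ell$ be the lengths of the shortest and the longest side of $T$.
A step keeps two vertices of $T$ and creates one of norm $d$, so
$R_{s+1}\le\max(R,d)$. We may therefore suppose that $d>R$, and then
$R<\ell\le2R$.

The altitude onto the longest side has length $A/\ell$. Its foot lies on that
side, because the two adjacent angles are acute. So the foot is within
$\ell/2$ of one end of that side, and Pythagoras' theorem gives
\[
d^2\le\frac{\ell^2}{4}+\frac{A^2}{\ell^2}\le R^2+\frac{A^2}{R^2}.
\]
This proves a). \qed

\subsection{Inequality b): a rectangle around the triangle}

We may suppose that $\vb_j'\ne\mathbf{0}$. For $i=0,1,2$, duality gives
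\[
\vg_i'\bullet\vb_j'=\delta_{ij}-a_j\,(\vg_i\bullet\vn).
\]
By Lemma~\ref{le:basic}\,b), this is a difference of two numbers in
$[0,a_j/m]$. Hence $|\vg_i'\bullet\vb_j'|\le a_j/m$. Thus $T$ lies in a
rectangle of $\mathbb{P}$ with one side of length $2a_j/(m\norm{\vb_j'})$,
parallel to $\vb_j'$, and the other of length $2R$. Comparing the areas, we
get
\[
\frac A2\le\frac{4R\,a_j}{m\,\norm{\vb_j'}},
\]
which is b). All three theorems are now proved. \qed

\section{Earlier Work and Related Themes}

The closest work is \cite{Drouin}, which contains the only earlier proof of
the Loop Theorem that we know. From it we keep the setting, the growth of the
area $A$, the idea of comparing $A$ with $R^2$, the passage from Dirichlet
estimates to a finite set of integer matrices, and the eigenvalue argument of
Lemma~\ref{le:loop}. The projected bases and their flattening, or
\emph{needling}, were studied before by Brentjes \cite{Brentjes}.

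Drouin first excludes needling along a subsequence, without any arithmetic.
This takes a description of almost flat triangles, numerical estimates of
their angles, and a monotonicity lemma with four cases. He then reaches the
Dirichlet estimates through a best approximation lemma, Minkowski's theorem on
successive minima and a transference theorem. Finally he transports them to a
power basis of the field. Here the arithmetic enters from the start, and the
single chain \eqref{eq:telescope} gives both the absence of needling and the
Dirichlet estimates. Conjugating the fixed matrix $\mM$ then treats all bases
of the field at once.

On the other hand, Theorems~2\,a), 3 and~4 of \cite{Drouin} apply to triplets
which need not be badly approximable. The Loop Theorem does not require that
generality, and we do not reprove them. Our Theorem~\ref{th:dirichlet} gives
the conclusions of Theorem~2\,b),\,c) of \cite{Drouin} at all steps instead of
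along a subsequence. The hypothesis there is the dual form of \eqref{eq:bad};
the two forms are equivalent by transference \cite[Chapter~V]{Cassels}, a fact
that we have not used.

Lemma~\ref{le:liouville} is classical and goes back to Perron \cite{Perron};
see also \cite[Chapter~V]{Cassels}. The use of $\det(\vh,\mM\vh,\mM^2\vh)$ as
a norm form is also known; see for instance \cite[Section~2.1]{Karpenkov2}.
Subsection~2.2 is a matrix version of Charves' proof of Lagrange's theorem,
the one recalled in Subsection~1.2.

The Smallest Vector Algorithm chooses its step from the triangle $T$ and not
from $\vX^{(s)}$ alone, so Theorem~\ref{th:lagrange} does not assert
periodicity. Periodicity does hold for the $\sin^2$-algorithm, a different
algorithm which takes the conjugate vectors as part of its input. This is due
to Karpenkov \cite{Karpenkov1} for totally real cubic fields, and to Karpenkov
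\cite{Karpenkov2} and Tagnon \cite{Tagnon} for the other cubic fields. The
last two papers also combine a bound on flatness with a finiteness statement.
The finiteness proof in \cite[Section~2]{Karpenkov2} uses, as we do, a norm
inequality together with the analogue of Lemma~\ref{le:basic}\,b). In both
papers, as in \cite{Drouin}, flatness is controlled by a separate geometrical
analysis.

\end{document}
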